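\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Arr}{\operatorname{Arr}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Graphs}{\mathcal{G}raphs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\title[Realisability in the arrow category of graphs]{A short proof of realisability in the arrow category of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
	Costoya, M\'endez and Viruel proved that, for arbitrary groups $H\le G_1\times G_2$, there is a morphism of connected simple graphs $\varphi\colon\G_1\to\G_2$ with $\Aut(\G_1)\cong G_1$, $\Aut(\G_2)\cong G_2$ and $\Aut(\varphi)\cong H$. We give a short, self-contained proof of this theorem. One explicit construction provides both graphs. They are bipartite, and they are finite whenever the groups are.
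\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

A group is said to be realisable in a category $\mathcal C$ when it is isomorphic to the automorphism group of some object of $\mathcal C$. Let $\Graphs$ be the category whose objects are the connected simple undirected graphs, and whose morphisms are the maps of vertices that send edges to edges. Answering a question of K\"onig \cite{Kon36}, Frucht \cite{Fru39} showed that all finite groups are realisable in $\Graphs$. The finiteness hypothesis was later removed by de Groot \cite{Gro59} and by Sabidussi \cite{Sab60}.

Morphisms have symmetries too. A morphism $\varphi\colon A_1\to A_2$ of $\mathcal C$ is an object of the arrow category $\Arr(\mathcal C)$, where its automorphism group is
	\[\Aut_{\mathcal C}(\varphi)=\{(\alpha_1,\alpha_2)\in\Aut_{\mathcal C}(A_1)\times\Aut_{\mathcal C}(A_2)\mid \varphi\circ\alpha_1=\alpha_2\circ\varphi\}.\]
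This led Costoya, M\'endez and Viruel to the following problem.

\begin{question}[{\cite[Question 1.1]{CMV}}]\label{question:arrow}
	Does every triple of groups $H\le G_1\times G_2$ arise, up to isomorphism, as $\Aut_{\mathcal C}(\varphi)\le\Aut_{\mathcal C}(A_1)\times\Aut_{\mathcal C}(A_2)$ for a morphism $\varphi\colon A_1\to A_2$ of $\mathcal C$?
\end{question}

Their main theorem, \cite[Theorem 1.2]{CMV}, says that the answer is yes for $\mathcal C=\Graphs$, and \cite[Corollary 3.7]{CMV} adds that finite graphs suffice for finite groups. The purpose of this paper is to give a simpler proof of both results, in the following form.

\begin{theorem}\label{theorem:main}
	For any groups $G_1$, $G_2$ and any subgroup $H\le G_1\times G_2$, there are connected bipartite simple graphs $\G_1$, $\G_2$, a morphism $\varphi\colon\G_1\to\G_2$, and isomorphisms $G_i\cong\Aut_{\Graphs}(\G_i)$, $i=1,2$, whose product carries $H$ onto $\Aut_{\Graphs}(\varphi)$. If $G_1$ and $G_2$ are finite, so are $\G_1$ and $\G_2$.
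\end{theorem}

The proof in \cite{CMV} describes $H$ by Goursat's lemma, and builds labelled digraphs out of generating sets and coset representatives. It then computes their vertex degrees in order to replace the labelled edges by de Groot's asymmetric graphs or, in the finite case, by Frucht's. None of these steps is needed here, and the only result we assume is that every set can be well-ordered. We use three observations. First, $H$ is exactly the group of symmetries of the map of sets
	\[G_1\longrightarrow (G_1\times G_2)/H,\qquad g\longmapsto(g^{-1},e)H,\]
where $G_1$ acts on the source and $G_2$ on the target. Secondly, a faithful $G$-set $X$ can be enlarged to a graph with automorphism group $G$ by recording the translates of one well-ordering of $X$. Thirdly, that graph folds onto a star whose leaves include $X$, so that \emph{every} map between two such sets extends to a morphism between their graphs.

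The second observation has a long history, and the existence of such a graph is not new. It is due to Bouwer \cite{Bou69} for finite permutation groups, and it was extended to all permutation representations, by means of labelled digraphs and arrow replacement, in \cite[Theorem 3.14]{CMVcoalg}. The construction closest to ours is Schr\"oder's ordered set for a finite permutation group \cite[Section 2]{Sch23}. It also places $G\times X$ between $G$ and $X$, and it fixes the second coordinate with an auxiliary fence. We use nested neighbourhoods instead (the familiar half graph), which need no auxiliary rigid object and work in every cardinality. The use of well-orderings to rule out unwanted automorphisms is classical, and goes back at least to Birkhoff \cite{Bir46}.

In \cite[Section 4]{CMV}, a functor transfers the answer to Question \ref{question:arrow} from graphs to commutative differential graded algebras and, for finite groups, to homotopy types. We do not revisit that functor. The transfer only requires the statement of Theorem \ref{theorem:main}, so it applies equally to the graphs built here.

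\medskip

\emph{Outline of the paper.} Section \ref{section:graphs} contains the whole proof of Theorem \ref{theorem:main}. In Section \ref{section:example} we work out the construction for the triple of groups used as an example in \cite{CMV}.

\smallskip

Groups act on the left, $e$ denotes the identity element of any group, and we write $\Aut$ for $\Aut_{\Graphs}$.

\section{Realisability in the arrow category of simple graphs}\label{section:graphs}

We define the graphs and the arrow in Subsection \ref{subsec:construction}, find the automorphisms of the graphs in Subsection \ref{subsec:properties}, and find those of the arrow in Subsection \ref{subsec:proof}.

\subsection{Construction of the graphs and the arrow in Theorem \ref{theorem:main}}\label{subsec:construction}

Let $G$ be a group acting faithfully on a set $X$ with at least two elements. Choose a well-ordering $\le$ of $X$, which need not be related to the action, and write $X_{\le x}=\{y\in X\mid y\le x\}$.

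\begin{definition}\label{def:graph}(The graph of a $G$-set)
	The vertex set of $\G(G,X)$ is the disjoint union of five \emph{levels}
	\begin{gather*}
		L_0=\{p\},\qquad L_1=\{c\},\qquad L_2=X,\\
		L_3=\{u_{g,x}\mid g\in G,\ x\in X\},\qquad L_4=\{v_g\mid g\in G\}.
	\end{gather*}
	Its edges are the following:
	\begin{enumerate}
		\item[--] $c$ is joined to $p$ and to every element of $X$;
		\item[--] $u_{g,x}$ is joined to $v_g$ and to every element of $gX_{\le x}\subseteq X$.
	\end{enumerate}
\end{definition}

\begin{remark}\label{rem:levels}
	Edges only join consecutive levels, and every vertex other than $p$ has a neighbour in the preceding level. Hence $\G(G,X)$ is a connected bipartite simple graph, and $L_k$ is the set of vertices at distance $k$ from $p$. Moreover, $G$ acts faithfully on $\G(G,X)$ by automorphisms: an element $a\in G$ fixes $p$ and $c$, and sends
		\[x\longmapsto ax,\qquad u_{g,x}\longmapsto u_{ag,x},\qquad v_g\longmapsto v_{ag}.\]
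\end{remark}

Now let $H\le G_1\times G_2$ be as in Theorem \ref{theorem:main}.

\begin{definition}\label{def:G1G2}(The graphs $\G_1$ and $\G_2$)
	Let $K=(G_1\times G_2)/H$ be the set of left cosets of $H$, on which $b\in G_2$ acts as left multiplication by $(e,b)$. Put
		\[X_1=G_1\sqcup\{*\},\qquad X_2=K\sqcup G_2\sqcup\{*\},\]
	where $G_i$ acts on itself by left multiplication and fixes $*$. Then $X_i$ is a faithful $G_i$-set with at least two elements, and we define $\G_i=\G(G_i,X_i)$, $i=1,2$.
\end{definition}

We use the letters $p$ and $c$ in both graphs.

\begin{definition}\label{def:phi}(The arrow $\varphi$)
	The map $\varphi\colon\G_1\to\G_2$ sends $L_0\cup L_4$ to $p$ and $L_1\cup L_3$ to $c$. On $L_2=X_1$ it is given by
		\[\varphi(*)=*,\qquad \varphi(g)=(g^{-1},e)H\in K\quad\text{for } g\in G_1.\]
\end{definition}

Every edge of $\G_1$ has one end in $L_1\cup L_3$, which is sent to $c$. Its other end is sent into $\{p\}\cup X_2$, the set of neighbours of $c$ in $\G_2$. So $\varphi$ is a morphism of graphs.

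\subsection{Automorphisms of the graphs from Definition \ref{def:graph}}\label{subsec:properties}

Recall that an order automorphism $\sigma$ of a well-ordered set is the identity. Indeed, if $x$ were the least element moved by $\sigma$, then $\sigma$ would preserve $\{y\mid y<x\}$ and its complement, and so it would fix the least element of that complement, which is $x$.

\begin{proposition}\label{prop:aut}
	The action in Remark \ref{rem:levels} is an isomorphism $G\cong\Aut\big(\G(G,X)\big)$.
\end{proposition}

\begin{proof}
	We must show that every automorphism $\alpha$ is given by an element of $G$. The vertex $p$ is the only one of degree one: $c$ and $v_g$ have at least $|X|\ge2$ neighbours, $x$ is joined to $c$ and $u_{e,x}$, and $u_{g,x}$ is joined to $gx$ and $v_g$. Therefore $\alpha$ fixes $p$, and by Remark \ref{rem:levels} it maps each level onto itself.

	Take $g\in G$ and write $\alpha(v_g)=v_h$. As $\alpha$ maps the neighbours of $v_g$ onto those of $v_h$, there is a permutation $\sigma$ of $X$ such that $\alpha(u_{g,x})=u_{h,\sigma(x)}$ for all $x\in X$. Looking at the neighbours of these two vertices in $X$, we get
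	\begin{equation}\label{eq:segments}
		\alpha(gX_{\le x})=hX_{\le\sigma(x)},\qquad x\in X.
	\end{equation}
	Since $x\le y$ is equivalent to $X_{\le x}\subseteq X_{\le y}$, it follows that $x\le y$ if and only if $\sigma(x)\le\sigma(y)$. Thus $\sigma$ is the identity. Now $x$ is the only element of $X_{\le x}$ that lies in no $X_{\le y}$ with $y<x$, so \eqref{eq:segments} gives $\alpha(gx)=hx$ for all $x\in X$.

	In other words, $\alpha$ acts on $X$ as the element $a=hg^{-1}$. By faithfulness, $a$ does not depend on $g$. Hence $\alpha(v_g)=v_{ag}$ and $\alpha(u_{g,x})=u_{ag,x}$ for all $g$ and $x$, and $\alpha$ is the automorphism given by $a$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:main}}\label{subsec:proof}

The graphs $\G_i$ are connected, bipartite and simple by Remark \ref{rem:levels}, and they are finite if $G_1$ and $G_2$ are. Proposition \ref{prop:aut} identifies $\Aut(\G_i)$ with $G_i$. It remains to decide which pairs $(a,b)\in G_1\times G_2$ satisfy $\varphi(aw)=b\,\varphi(w)$ for every vertex $w$ of $\G_1$.

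If $w$ is not in the subset $G_1\subset X_1$, the equality always holds, because $a$ preserves the levels and fixes $*$, while $b$ fixes $p$, $c$ and $*$. If $w=g\in G_1$, it reads
	\[(g^{-1}a^{-1},e)H=(g^{-1},b)H.\]
Multiplying on the left by $(ag,e)$, this becomes $H=(a,b)H$. Therefore $(a,b)\in\Aut(\varphi)$ if and only if $(a,b)\in H$. \hfill$\square$

\section{Example}\label{section:example}

As in \cite[Section 5]{CMV}, take $G_1=\Z_8$, $G_2=\Z_4$ and $H=\{(0,0),(2,2),(4,0),(6,2)\}$. The subgroup $H$ is the kernel of the epimorphism
	\[\Z_8\times\Z_4\longrightarrow\Z_4\times\Z_2,\qquad (a,b)\longmapsto(b-a \bmod 4,\ b\bmod 2),\]
so we may identify $K$ with $\Z_4\times\Z_2$. Then $b\in\Z_4$ acts on $K$ by $(s,t)\mapsto(s+b,t+b)$, and $\varphi(g)=(g\bmod 4,0)$ for $g\in\Z_8$.

The five levels of $\G_1$ have $1,1,9,72,8$ vertices, and those of $\G_2$ have $1,1,13,52,4$. The morphism $\varphi$ is
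	\[\begin{array}{ccccc}
		p & c & \Z_8\sqcup\{*\} & u_{g,x} & v_g\\[2pt]
		\downarrow & \downarrow & \downarrow & \downarrow & \downarrow\\[2pt]
		p & c & (\Z_4\times\{0\})\sqcup\{*\} & c & p.
	\end{array}\]
A pair $(a,b)$ is an automorphism of $\varphi$ precisely when $(g+a,0)=(g+b,b)$ in $\Z_4\times\Z_2$ for all $g$. This says that $b$ is even and $a\equiv b\pmod 4$, and the solutions are the four elements of $H$.

\end{document}
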